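\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\sI}{\mathscr I}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}

\title{Spectral data of Dirac operators with summable matrix-valued potentials: an explicit description and the range of uniform stability}
\author{Claude}
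\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the eigenvalues and norming matrices of self-adjoint Dirac operators with matrix-valued potentials in $L_p$, $1\le p\le\infty$, by their asymptotics. Apart from a counting and a completeness condition, the zeroth and first moments of the spectral clusters must differ from their free values by Fourier coefficients of $L_p$ functions. For non-separated boundary conditions one quadratic identity has to be added. For $p>1$ the spectral mapping is bi-Lipschitz on bounded sets. For $p=1$ uniform stability of the inverse problem fails, even for scalar potentials.
\end{abstract}

\section{Introduction}

This paper concerns the inverse spectral problem for self-adjoint Dirac operators generated on $(0,1)$ by
$$
\mathfrak t_q:=\frac1\i\begin{pmatrix}I&0\\0&-I\end{pmatrix}\frac{\mathrm d}{\mathrm dx}+\begin{pmatrix}0&q\\q^*&0\end{pmatrix},
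$$
where $q$ is an $r\times r$ matrix-valued function with entries in $L_p(0,1)$. Our goals are to describe the spectral data by explicit asymptotics and to find all $p$ for which the reconstruction of $q$ is uniformly stable.

The subject goes back to Gasymov and Levitan \cite{GL}. For $r=1$ and $1\le p<\infty$, Albeverio, Hryniv and Mykytyuk \cite{AHM} characterized the spectral data by the requirement that the remainders in the asymptotics be Fourier coefficients of $L_p$ functions. For $r>1$, an asymptotic description was found by Mykytyuk and Puyda \cite{MP} when $p=2$, following work on matrix Sturm--Liouville operators \cite{CK,MT}.

The case of arbitrary $r$ and $p<\infty$ was treated by Puyda \cite{P1}. There the asymptotics is given only up to $o(1)$, and the class of the potential is encoded in an implicit condition: a certain distribution $H_\mu$, built from the Fourier transform of the spectral measure, must belong to $L_p$. The precise asymptotics and the convergence of the natural series for $H_\mu$ are left open in \cite{P1}. The extension to general boundary conditions in \cite{P2} needs one more condition, which can be checked only after the inverse problem has been solved.

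We replace both implicit conditions by explicit ones and settle the convergence question. The main point is not to follow individual eigenvalues. A cluster of total multiplicity $r$ is encoded by two Hermitian matrices. These are given by contour integrals of the Weyl--Titchmarsh function, and so can be studied in the Banach algebra of Fourier coefficients of $L_p$ functions. For $r=1$ this algebra was used in \cite{AHM,HM}.

Uniform stability for $r=1$, $p=2$ was proved by Hryniv \cite{H}, who remarked that the same approach applies for $1\le p<\infty$. See \cite{SS,Bo} for scalar and matrix Sturm--Liouville operators, \cite{LM} for the direct problem, and \cite{BG} for the half-line. We prove uniform stability for all $r$ and all $p>1$, and show that it is false for $p=1$. The counterexample rests on the Wiener--Pitt phenomenon \cite{WP}, whose connection with norm-controlled inversion was developed by Nikolski \cite{N}. Related questions on Baxter's theorem for the discrete nonlinear Fourier transform are studied in \cite{AMO}.

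The rest of this section fixes the setting and states the results. Section~2 contains preliminaries. Sections~3 and~4 treat the direct and inverse problems, Section~5 stability, and Section~6 non-separated boundary conditions. The two appendices deal with sequence spaces and with Riesz bases.

\subsection{Setting of the problem}

Let $M_r$ be the algebra of complex $r\times r$ matrices with the operator norm $|\cdot|$, and let $\Q_p:=L_p((0,1),M_r)$, $1\le p\le\infty$. We write $X_p$ for the space of sequences of Fourier coefficients
$$
\widehat f(n):=\int_0^1\e^{-2\pi\i nx}f(x)\d x,\qquad n\in\mathbb Z,\quad f\in\Q_p,
$$
with the norm $\|\widehat f\|_p:=\|f\|_p$ (see Appendix~A).

Fix a unitary $U\in M_r$. For $q\in\Q_p$, let $T_{q,U}$ be the operator in $\mathbb H:=L_2((0,1),\mathbb C^{2r})$ given by $\mathfrak t_q$ on the absolutely continuous functions $y=(y_1,y_2)^\top$ with $\mathfrak t_qy\in\mathbb H$ and
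$$
y_1(0)=y_2(0),\qquad y_1(1)=Uy_2(1).
$$
It is self-adjoint and has discrete spectrum \cite{W,P2}. All separated self-adjoint boundary conditions reduce to these by a constant unitary change of $y_2$. We also fix $\Gamma=\Gamma^*\in M_r$ and $\theta\in\mathbb R$ with
$$
U=\e^{2\i\Gamma},\qquad \sigma(\Gamma)\subset(\theta,\theta+\pi),
$$
and put $\Delta_n:=(\pi n+\theta,\pi n+\theta+\pi]$. The setting of \cite{MP,P1} is $U=I$, $\Gamma=0$, $\theta=-\pi/2$.

Let $\lambda_j$, $j\in\mathbb Z$, be the distinct eigenvalues of $T_{q,U}$ in increasing order, with $\lambda_0\le0<\lambda_1$. If $(y^k)$ is an orthonormal basis of the eigenspace for $\lambda_j$, the \emph{norming matrix} is
$$
\alpha_j:=2\sum_k y_1^k(0)\,y_1^k(0)^*.
$$
By Lemma~\ref{res} this agrees with the definition by residues in \cite{P1}. The sequence $((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ is the \emph{spectral data} of $T_{q,U}$.

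\subsection{Main results}

Call $\fa=((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ \emph{admissible} if the $\lambda_j$ increase strictly from $-\infty$ to $+\infty$, $\lambda_0\le0<\lambda_1$, and the $\alpha_j\in M_r$ are non-zero and non-negative. Put $\mu:=\sum_j\alpha_j\delta_{\lambda_j}$ and
$$
\beta_n:=\sum_{\lambda_j\in\Delta_n}\alpha_j,\qquad
\gamma_n:=\sum_{\lambda_j\in\Delta_n}(\lambda_j-\pi n)\alpha_j .
$$

\begin{theorem}\label{T1}
Let $1\le p\le\infty$. An admissible sequence $\fa$ is the spectral data of $T_{q,U}$ for some $q\in\Q_p$ if and only if
\begin{itemize}
\item[$(A_1)$] the sequences $(\beta_n-I)$ and $(\gamma_n-\Gamma)$ belong to $X_p$;
\item[$(A_2)$] $\sum_{|n|\le N}\sum_{\lambda_j\in\Delta_n}\rank\alpha_j=(2N+1)r$ for all large $N$;
\item[$(A_3)$] the functions $\e^{\i\lambda_jt}v$, $j\in\mathbb Z$, $v\in\Ran\alpha_j$, are complete in $L_2((-1,1),\mathbb C^r)$.
\end{itemize}
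\end{theorem}

For $U=I$, conditions $(A_2)$ and $(A_3)$ are $(B_2)$ and $(B_3)$ of \cite[Theorem~1.1]{P1}. Condition $(A_1)$ replaces both the rough asymptotics $(B_1)$ and the implicit condition $(B_4)$. The description can also be put in a form in which eigenvalues and weights have separate parameters and no counting is needed.

\begin{definition}
A \emph{$p$-model} of $\fa$ is a pair of sequences $A=(A_n)$, $B=(B_n)$ of Hermitian matrices with $B_n\ge0$, $A-\Gamma\in X_p$, $B-I\in X_p$ and
$$
\mu=\sum_{n\in\mathbb Z}B_nE_n(\cdot)B_n,
$$
where $E_n$ is the spectral measure of the matrix $\pi nI+A_n$. The \emph{size} of the model is $\|A-\Gamma\|_p+\|B-I\|_p$.
\end{definition}

\begin{theorem}\label{T2}
Let $1\le p\le\infty$. An admissible sequence is the spectral data of $T_{q,U}$ for some $q\in\Q_p$ if and only if it has a $p$-model and satisfies $(A_3)$.
\end{theorem}

\begin{remark}\rm
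For $r>1$ condition $(A_3)$ cannot be dropped. Take $r=2$, $U=I$ and a projector $P$ of rank one. In the free data $((\pi n,I))$, replace $(0,I)$ by the two pairs $(0,P)$ and $(1,P)$. Then $(A_1)$ and $(A_2)$ hold, but the constant functions with values in $\ker P$ are orthogonal to the system in $(A_3)$.
\end{remark}

As in \cite{P1}, the potential is recovered by the Krein mapping $\Theta$, recalled in Section~2.3.

\begin{theorem}\label{T3}
Let $\fa$ be the spectral data of $T_{q,U}$, $q\in\Q_p$. Then $q=\Theta(H)$, where
\begin{equation}\label{series}
H(x)=\sum_{n\in\mathbb Z}\Big(\sum_{\lambda_j\in\Delta_n}\e^{2\i\lambda_jx}\alpha_j-\e^{2\pi\i nx}\e^{2\i\Gamma x}\Big),\qquad x\in(-1,1).
\end{equation}
The symmetric partial sums converge in $L_p$ if $1<p<\infty$. Their arithmetic means always converge in $L_1$. For $p=1$ the partial sums themselves may diverge in $L_1$.
\end{theorem}

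To discuss stability we need a quantitative form of $(A_3)$. We say that $\fa$ has \emph{frame bound} $\delta>0$ if for all $f\in L_2((-1,1),\mathbb C^r)$
\begin{equation}\label{frame}
\frac12\sum_j|\alpha_j^{1/2}\widetilde f(\lambda_j)|^2\ge\delta\|f\|_2^2,\qquad
\widetilde f(\lambda):=\int_{-1}^1\e^{-\i\lambda t}f(t)\d t .
\end{equation}
We also need a way to compare data that does not refer to models. A \emph{grouping} is a partition of $\mathbb Z$ into finite sets $\Lambda$ of consecutive integers, all but finitely many of them singletons. Put $\Delta_\Lambda:=\bigcup_{n\in\Lambda}\Delta_n$. For $n\in\Lambda$ let $\mathcal M_k(n):=\int_{\Delta_\Lambda}(\lambda-\pi n)^k\d\mu$ if $n=\min\Lambda$, and $\mathcal M_k(n):=0$ otherwise. Primes will mark objects related to a second set of data. Define
$$
d_p(\fa,\fa'):=\inf\sum_{k\ge0}\frac{2^k}{k!}\|\mathcal M_k-\mathcal M_k'\|_p,
$$
where the infimum is over all groupings, the same grouping being used for $\fa$ and $\fa'$.

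\begin{theorem}\label{T4}
Let $1<p\le\infty$ and $\rho,\delta>0$. There is $C=C(p,r,\Gamma,\theta,\rho,\delta)$ such that:
\begin{itemize}
\item[(i)] if $\fa,\fa'$ have frame bound $\delta$ and $p$-models $(A,B)$, $(A',B')$ of size at most $\rho$, then the corresponding potentials satisfy
\begin{equation}\label{lip}
\|q-q'\|_p\le C\big(\|A-A'\|_p+\|B-B'\|_p\big);
\end{equation}
\item[(ii)] if $\|q\|_p,\|q'\|_p\le\rho$, then the spectral data have frame bound $\frac12\e^{-2\rho}$ and $p$-models of size at most $C$, and
$$
C^{-1}d_p(\fa,\fa')\le\|q-q'\|_p\le C\,d_p(\fa,\fa').
$$
\end{itemize}
\end{theorem}

Thus a set of potentials is bounded in $\Q_p$, $p>1$, exactly when its data have a common frame bound and models of bounded size. For $r=1$ the frame bound can be replaced by separation of the eigenvalues (Corollary~\ref{scalar}). At $p=1$ the situation changes.

\begin{theorem}\label{T5}
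Let $p=1$.
\begin{itemize}
\item[(i)] Estimate \eqref{lip} holds on every family of models with a common frame bound for which $A-\Gamma$ and $B-I$ are Fourier coefficients of a uniformly integrable family of functions.
\item[(ii)] Let $r=1$ and $U=1$. There are potentials $q_K$, $K\in\mathbb N$, with eigenvalues $\pi n$, $n\in\mathbb Z$, whose norming constants satisfy
$$
1\le\alpha_n\le2,\qquad\|(\alpha_n-1)\|_1=1,
$$
and for which $\|q_K\|_1\to\infty$. Their data have frame bound $1$ and $1$-models of size at most $1$, so Theorem~\ref{T4}(i) is false for $p=1$.
\item[(iii)] The radius $1$ in (ii) is sharp: if $r=1$, $U=1$, the eigenvalues are $\pi n$ and $\|(\alpha_n-1)\|_1\le\tau<1$, then $\|q\|_1\le\tau/(1-\tau)$.
\end{itemize}
\end{theorem}

We do not decide whether bounded subsets of $\Q_1$ have $1$-models of bounded size.

Finally, we allow arbitrary self-adjoint boundary conditions and rectangular potentials. Let $r=r_1+r_2$, $J:=\operatorname{diag}(I_{r_1},-I_{r_2})$ and $w\in L_p((-1,1),\mathbb C^{r_1\times r_2})$. Let $D_{w,U}$ be the operator in $L_2((-1,1),\mathbb C^r)$ given by
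$$
\frac1\i Jy'+\begin{pmatrix}0&w\\w^*&0\end{pmatrix}y,\qquad
\begin{pmatrix}y_1(1)\\y_2(-1)\end{pmatrix}=U\begin{pmatrix}y_1(-1)\\y_2(1)\end{pmatrix}.
$$
As $U$ ranges over the unitary matrices, this gives all self-adjoint boundary conditions. The norming matrices are $\alpha_j:=2\sum_ky^k(0)y^k(0)^*$, with $(y^k)$ an orthonormal basis of the eigenspace.

\begin{theorem}\label{T6}
Let $1\le p\le\infty$. An admissible sequence is the spectral data of $D_{w,U}$ for some $w\in L_p$ if and only if it satisfies $(A_1)$--$(A_3)$ and the sum $H$ of \eqref{series} satisfies
\begin{equation}\label{quad}
H(x)+JH(x)J+2\int_0^xJH(x-t)JH(t)\d t=0\quad\text{a.e. on }(0,1).
\end{equation}
\end{theorem}

Identity \eqref{quad} replaces condition $(C_5)$ of \cite{P2}, which is imposed on the solution of the Krein equation. It was noted in \cite{P2} that no easy formulation of $(C_5)$ in terms of $H$ was available.

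\section{Preliminary results}

\subsection{Solutions of the Cauchy problem}

Let $\varphi=(\varphi_1,\varphi_2)^\top$ and $\psi=(\psi_1,\psi_2)^\top$ be the $2r\times r$ solutions of $\mathfrak t_qy=\lambda y$ with
$$
\varphi(0,\lambda)=\tfrac1{\sqrt2}(I,I)^\top,\qquad\psi(0,\lambda)=\tfrac1{\sqrt2}(I,-I)^\top .
$$
Note that $(\psi_1,-\psi_2)^\top$ is the solution $\varphi$ for the potential $-q$. Put $\mathcal H:=L_2((-1,1),\mathbb C^r)$.

\begin{lemma}\label{cauchy}
Let $q\in\Q_p$.
\begin{itemize}
\item[(i)] There is an operator $W_q:\mathcal H\to\mathbb H$ with $\|W_q\|^2\le2\e^{2\|q\|_1}$ that maps $\frac1{\sqrt2}\e^{\i\lambda t}v$ to $\varphi(\cdot,\lambda)v$ for all $\lambda\in\mathbb C$, $v\in\mathbb C^r$.
\item[(ii)] There are $g_1,g_2\in\Q_p$ with norms at most $\|q\|_p\e^{\|q\|_1}$ such that
$$
\sqrt2\,\varphi_{1,2}(1,\lambda)=\e^{\pm\i\lambda}I+\int_0^1\e^{\i\lambda(1-2x)}g_{1,2}(x)\d x .
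$$
The mappings $q\mapsto g_{1,2}$ are Lipschitz on balls of $\Q_p$.
\item[(iii)] If $\mathfrak t_qy=\lambda y$ with $\lambda$ real, then $|y(x)|\ge\e^{-\|q\|_1}|y(0)|$.
\end{itemize}
\end{lemma}

\begin{proof}
The system reads $y_1'=\i\lambda y_1-\i qy_2$, $y_2'=-\i\lambda y_2+\i q^*y_1$. Iteration gives
$$
\sqrt2\,\varphi_{1,2}(x,\lambda)=\e^{\pm\i\lambda x}I+\sum_{k\ge1}\ \int\limits_{x>t_1>\dots>t_k>0}Q_k^\pm(t)\,\e^{\pm\i\lambda\ell_k}\d t .
$$
Here $\ell_k=x-2(t_1-t_2+\dots\pm t_k)\in[-x,x]$, and $Q_k^\pm$ is a product of $k$ factors, the $l$-th being $-\i q(t_l)$ or $\i q^*(t_l)$.

Define the components of $W_qf$ by the same series, with $\e^{\pm\i\lambda x}I$ and $\e^{\pm\i\lambda\ell_k}$ replaced by $f(\pm x)$ and $f(\pm\ell_k)$. By Minkowski's inequality the $k$-th term has $L_2$-norm at most $\|f\|_2\|q\|_1^k/k!$. This proves (i).

For (ii), set $x=1$ and use $t_1-t_2+\dots\pm t_k\in[0,1]$ as a variable in place of $t_1$. By Minkowski's inequality the $k$-th term contributes to $g_{1,2}$ a function of norm at most $\|q\|_p\|q\|_1^{k-1}/(k-1)!$. If $\|q\|_p,\|q'\|_p\le\rho$, then changing one factor at a time bounds the difference of these contributions by $k(2\rho)^{k-1}\|q-q'\|_p/(k-1)!$.

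Part (iii) follows from $\big|(|y|^2)'\big|\le2|q||y|^2$.
\end{proof}

\subsection{The Weyl--Titchmarsh function}

Set
$$
s(\lambda):=\frac{\e^{-\i\Gamma}}{\i\sqrt2}(\varphi_1-U\varphi_2)(1,\lambda),\qquad
c(\lambda):=\frac{\e^{-\i\Gamma}}{\sqrt2}(\psi_1-U\psi_2)(1,\lambda),
$$
and $m:=-s^{-1}c$. By Lemma~\ref{cauchy},
\begin{equation}\label{sc}
\begin{aligned}
s(\lambda)&=\sin(\lambda-\Gamma)+\int_0^1\e^{\i\lambda(1-2x)}g^s(x)\d x,\\
c(\lambda)&=\cos(\lambda-\Gamma)+\int_0^1\e^{\i\lambda(1-2x)}g^c(x)\d x,
\end{aligned}
\end{equation}
where $g^s,g^c\in\Q_p$ are bounded and Lipschitz functions of $q$ on balls of $\Q_p$.

\begin{lemma}\label{res}
The zeros of $\det s$ are the eigenvalues $\lambda_j$, and the order of the zero $\lambda_j$ is $\rank\alpha_j$. The function $m$ has a simple pole at $\lambda_j$ with residue $-\alpha_j$.
\end{lemma}

\begin{proof}
We have $\ker(T_{q,U}-\lambda)=\varphi(\cdot,\lambda)\ker s(\lambda)$. An orthonormal basis of the eigenspace for $\lambda_j$ therefore has the form $y^k=\varphi(\cdot,\lambda_j)v_k$, where $(v_k)$ is a basis of $\ker s(\lambda_j)$, and $\alpha_j=\sum v_kv_k^*$.

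Suppose that $v\in\ker s(\lambda_j)$ and $\dot s(\lambda_j)v+s(\lambda_j)u=0$, the dot denoting $\partial/\partial\lambda$. Then $y=\dot\varphi(\cdot,\lambda_j)v+\varphi(\cdot,\lambda_j)u$ lies in the domain of $T_{q,U}$, and $(T_{q,U}-\lambda_j)y=\varphi(\cdot,\lambda_j)v$. Self-adjointness forces $v=0$. Hence, if $P$ is the orthogonal projector onto $\ker s(\lambda_j)$, the function $s(\lambda)\big((\lambda-\lambda_j)^{-1}P+I-P\big)$ is analytic and invertible at $\lambda_j$. This gives the order of the zero and shows that $s^{-1}$ has a simple pole.

Let $-\alpha$ be the residue of $m$. The solution $\Psi:=\psi-\i\varphi m$ satisfies the boundary condition at $1$, so the Lagrange identity gives $(\lambda-\lambda_j)\int_0^1(y^k)^*\Psi\d x=\i v_k^*$. As $\lambda\to\lambda_j$, the function $(\lambda-\lambda_j)\Psi$ tends to $\i\varphi(\cdot,\lambda_j)\alpha$, whose columns lie in the eigenspace. Thus $\varphi(\cdot,\lambda_j)\alpha=\sum y^kv_k^*$, and $\alpha=\alpha_j$.
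\end{proof}

\subsection{The Krein mapping}

For $H\in L_1((-1,1),M_r)$ and $0<a\le1$, let $\sH_a$ be the operator in $L_2((0,a),\mathbb C^r)$ with kernel $H(x-t)$. Let $\mathscr F_H$ be the operator in $\mathcal H$ with kernel $\frac12H(\frac{x-t}2)$. It is unitarily equivalent to $\sH_1$. We write $\sI$ for identity operators. The set $\mathfrak H$ of \emph{accelerants} consists of all $H$ with $H(-x)=H(x)^*$ and $\sI+\sH_1>0$, and carries the $L_1$ metric.

We use the following result. It is the case $p=1$ of \cite[Theorem~1.3, Lemma~2.1(i), Proposition~3.3 and Appendix~B]{P1}, with $\mathcal H$ and $\mathbb H$ identified by $f\mapsto(f(x),f(-x))^\top$.

\begin{proposition}\label{krein}
For $H\in\mathfrak H$ the Krein equation
$$
R(x,t)+H(x-t)+\int_0^xR(x,u)H(u-t)\d u=0,\qquad0\le t\le x\le1,
$$
has a unique solution among the lower triangular kernels whose rows and columns depend continuously in $L_1$ on the other variable. The mapping $\Theta(H):=\i R(\cdot,0)$ is a homeomorphism of $\mathfrak H$ onto $\Q_1$. For $q=\Theta(H)$ the operator $W_q$ is boundedly invertible and
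\begin{equation}\label{fact}
W_q(\sI+\mathscr F_H)W_q^*=\sI .
\end{equation}
\end{proposition}

If $H\in\mathfrak H$ is continuous, then $\sL_a:=\sI-(\sI+\sH_a)^{-1}$ has a continuous kernel $L_a$. Since $\sL_a+\sL_a\sH_a=\sH_a$, we have $R(a,t)=-L_a(a,t)$, so that
\begin{equation}\label{qL}
[\Theta(H)](a)=-\i L_a(a,0).
\end{equation}
The next lemma uses a splitting familiar from Baxter's lemma (see, e.g., \cite{D}).

\begin{lemma}\label{kreinlip}
Let $H,H'\in\mathfrak H$, $\sI+\sH_1\ge\delta$ and $\sI+\sH_1'\ge\delta$. Assume that each of $H,H'$ is the sum of a function of $L_1$-norm at most $\frac12$ and a function bounded by $M$. Then
$$
\|\Theta(H)-\Theta(H')\|_p\le C(M,\delta)\|H-H'\|_p,\qquad1\le p\le\infty .
$$
\end{lemma}

\begin{proof}
Extend all functions by zero outside $[-1,1]$. Assume first that all four summands are continuous on $[-1,1]$. Let $H=H^{(1)}+H^{(2)}$ be the splitting, and put $G:=(\sI+\sH^{(1)}_a)^{-1}$. By the Neumann series, $G$ has norm at most $2$ in $L_1$ and in $L_\infty$. The kernel of $G-\sI$ is dominated by $h_1(x-t)$, where $h_1:=\sum_{k\ge1}|H^{(1)}|^{*k}$ and $\|h_1\|_1\le1$. In the identity
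$$
(\sI+\sH_a)^{-1}=G-G\sH_a^{(2)}G+G\sH_a^{(2)}(\sI+\sH_a)^{-1}\sH_a^{(2)}G,
$$
the last two terms map $L_1$ to $L_\infty$ with total norm at most $M_1:=4M+4M^2/\delta$. Hence
$$
|L_a(x,t)|\le h(x-t),\qquad h:=h_1+M_1\mathbf 1_{[-1,1]},
$$
where $h$ does not depend on $a$. Define $h'$ in the same way. We have $\sL_a-\sL_a'=(\sI-\sL_a)(\sH_a-\sH'_a)(\sI-\sL_a')$. With $\eta:=|H-H'|$, formula \eqref{qL} then gives
$$
|\Theta(H)-\Theta(H')|\le\eta+h*\eta+\eta*h'+h*\eta*h'\quad\text{on }(0,1).
$$
Young's inequality yields the claim with $C=(2+2M_1)^2$.

In general, convolve all functions with an even, continuous, non-negative approximate identity. This preserves the splittings, does not increase $\|H-H'\|_p$, and eventually gives the lower bound $\delta/2$. It remains to use the continuity of $\Theta$ and the lower semicontinuity of the $L_p$-norm under $L_1$ convergence.
\end{proof}

Every $L_1$ function has such a splitting for some $M$. Taking $H'=0$, we get
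\begin{equation}\label{reg}
H\in\mathfrak H\cap L_p\ \Longrightarrow\ \Theta(H)\in\Q_p,\qquad1\le p\le\infty .
\end{equation}

\section{Direct spectral problem}

Let $q\in\Q_p$. In this section a quantity is called \emph{controlled} if, in the case $p>1$, it has a bound depending only on $p,r,\Gamma,\theta$ and an upper bound for $\|q\|_p$.

\subsection{Conditions $(A_1)$ and $(A_2)$}

There is $\kappa=\kappa(\Gamma,\theta)$ such that $|\sin(z-\Gamma)^{-1}|\le\kappa\e^{-|\Im z|}$ whenever $|\Im z|\ge1$ or $\Re z\in\theta+\pi\mathbb Z$. Choose $b\ge1$ with
\begin{equation}\label{b}
\int_0^1\e^{-b(1-|1-2x|)}|g^s(x)|\d x\le\frac1{2\kappa}.
\end{equation}
This is possible by dominated convergence, and $b$ is controlled by H\"older's inequality. Let
$$
\Pi:=\{z:\ \theta\le\Re z\le\theta+\pi,\ |\Im z|\le b\}.
$$
Denote by $G^s_n(z)$ and $G^c_n(z)$ the Fourier coefficients of $\e^{\i z(1-2x)}g^s(x)$ and $\e^{\i z(1-2x)}g^c(x)$. By \eqref{sc},
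$$
(-1)^ns(\pi n+z)=\sin(z-\Gamma)+G_n^s(z),\qquad(-1)^nc(\pi n+z)=\cos(z-\Gamma)+G_n^c(z).
$$
Put $\varepsilon_n:=\max_{\Pi}(|G_n^s|+|G_n^c|)$. Expanding the exponential gives
$$
\varepsilon_n\le\sum_{k\ge0}\frac{\max_\Pi|z|^k}{k!}\big(|\widehat{g^s_k}(n)|+|\widehat{g^c_k}(n)|\big),\qquad g_k^{s,c}(x):=(1-2x)^kg^{s,c}(x).
$$
Hence $\varepsilon_n\to0$. For $p>1$, inequality \eqref{HY} shows that $\sum\varepsilon_n^\nu$ is controlled.

Choose $\varepsilon=\varepsilon(\Gamma,\theta,b)>0$ so small that $\varepsilon_n\le\varepsilon$ implies, for $z\in\partial\Pi$,
\begin{equation}\label{good}
|\sin(z-\Gamma)^{-1}G_n^s(z)|\le\frac12,\qquad|m(\pi n+z)+\cot(z-\Gamma)|\le\frac{\pi}{\operatorname{length}\partial\Pi}.
\end{equation}
The set $\{n:\varepsilon_n>\varepsilon\}$ is finite and has controlled cardinality. Let $Z$ be any finite set containing it, also of controlled cardinality. Consider the grouping formed by the maximal runs of consecutive integers in $Z$ and the singletons outside $Z$.

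\begin{lemma}\label{count}
For every set $\Lambda$ of this grouping, $\sum_{\lambda_j\in\Delta_\Lambda}\rank\alpha_j=r|\Lambda|$. In particular, $(A_2)$ holds.
\end{lemma}

\begin{proof}
On the boundary of the rectangle $\Pi_\Lambda:=\bigcup_{n\in\Lambda}(\pi n+\Pi)$ we have
\begin{equation}\label{rouche}
|\sin(\lambda-\Gamma)^{-1}s(\lambda)-I|\le\tfrac12 .
\end{equation}
On the horizontal sides this follows from \eqref{b}. Each vertical side is a side of $\pi n+\Pi$ for some $n\notin Z$, and there it follows from \eqref{good}. So the linear homotopy between $s(\lambda)$ and $\sin(\lambda-\Gamma)$ is invertible on $\partial\Pi_\Lambda$. By the argument principle $\det s$ has $r|\Lambda|$ zeros in $\Pi_\Lambda$, and Lemma~\ref{res} applies.
\end{proof}

\begin{lemma}\label{moments}
Condition $(A_1)$ holds, and $|\beta_n-I|\le\frac12$ for $n\notin Z$. The $X_p$-norms of $(\beta_n-I)\mathbf 1_{n\notin Z}$ and $(\gamma_n-\Gamma)\mathbf 1_{n\notin Z}$ are controlled.
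\end{lemma}

\begin{proof}
For $z\in\partial\Pi$ put $u^{s,c}(z):=\big(\sin(z-\Gamma)^{-1}G^{s,c}_n(z)\mathbf 1_{n\notin Z}\big)_n$. These are continuous $X_p$-valued functions with controlled norms. The sequence $\big((m(\pi n+z)+\cot(z-\Gamma))\mathbf 1_{n\notin Z}\big)_n$ equals
\begin{equation}\label{Y}
Y(z):=\cot(z-\Gamma)-(I+u^s(z))^{-1}\big(\cot(z-\Gamma)+u^c(z)\big).
\end{equation}
By \eqref{good} and Lemma~\ref{alg}, $Y(z)$ belongs to $X_p$ and has controlled norm. It is continuous in $z$, because inversion is continuous in a Banach algebra. By Lemma~\ref{res},
\begin{equation}\label{contour}
\sum_{\lambda_j\in\Delta_n}(\lambda_j-\pi n)^k\alpha_j-\Gamma^k=-\frac1{2\pi\i}\oint_{\partial\Pi}z^kY_n(z)\d z,\qquad n\notin Z .
\end{equation}
The integral converges in $X_p$. Now take $k=0,1$, use \eqref{good}, and note that $X_p$ contains all finitely supported sequences.
\end{proof}

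\subsection{Construction of a model}

\begin{lemma}\label{model}
Every admissible sequence satisfying $(A_1)$ and $(A_2)$ has a $p$-model. The spectral data of $q\in\Q_p$ have a $p$-model of controlled size.
\end{lemma}

\begin{proof}
By $(A_1)$, $|\beta_n-I|\le\frac12$ for large $|n|$, so the ranks in $\Delta_n$ add up to at least $r$. By $(A_2)$, the ranks in $\Delta_n\cup\Delta_{-n}$ add up to $2r$ for large $n$. Hence $Z=\{-N_0,\dots,N_0\}$, with $N_0$ large, has the following properties:
\begin{itemize}
\item for $n\notin Z$, $|\beta_n-I|\le\frac12$ and the ranks in $\Delta_n$ add up to $r$;
\item the ranks in $\bigcup_{n\in Z}\Delta_n$ add up to $r|Z|$.
\end{itemize}
We construct a model from any finite set $Z$ with these properties.

For $n\notin Z$ put
$$
B_n:=\beta_n^{1/2},\qquad A_n:=\beta_n^{-1/2}\gamma_n\beta_n^{-1/2}.
$$
Write each $C_j:=\beta_n^{-1/2}\alpha_j\beta_n^{-1/2}$, $\lambda_j\in\Delta_n$, as a sum of $\rank\alpha_j$ matrices $uu^*$. There are $r$ vectors $u$ in all, and $\sum uu^*=I$, so they form an orthonormal basis. Thus the $C_j$ are the spectral projectors of $\pi nI+A_n=\sum\lambda_jC_j$, and $B_nE_nB_n$ is the restriction of $\mu$ to $\Delta_n$.

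Write each remaining $\alpha_j$ as a sum of $\rank\alpha_j$ matrices $vv^*$. Order the resulting $r|Z|$ pairs $(\lambda_j,v)$ by $\lambda_j$, and assign them to the indices $n\in Z$ in increasing order, $r$ at a time. Let $V_n$ be the matrix whose columns are the vectors assigned to $n$, and let $D_n$ be the diagonal matrix of the corresponding numbers $\lambda_j-\pi n$. Write $V_n=B_nO_n$ with $B_n\ge0$ and $O_n$ unitary, and put $A_n:=O_nD_nO_n^*$. Then $B_nE_nB_n=\sum vv^*\delta_{\lambda_j}$, summed over the pairs assigned to $n$. By $(A_1)$ and Lemma~\ref{alg}, $(A,B)$ is a $p$-model.

For the spectral data of $q$ use the set $Z$ of Section~3.1. Outside $Z$, the size is controlled by Lemmas~\ref{moments} and~\ref{alg}. By Lemma~\ref{count}, the eigenvalues in $\Delta_\Lambda$ are assigned to indices in $\Lambda$. Hence $|A_n|\le|\theta|+\pi|Z|$ for $n\in Z$. We may choose the vectors $v$ so that $\varphi(\cdot,\lambda_j)v$ are normalized eigenfunctions. Then $|v|\le\e^{\|q\|_1}$ by Lemma~\ref{cauchy}(iii), and $|B_n|\le\sqrt r\,\e^{\|q\|_1}$ for $n\in Z$.
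\end{proof}

\subsection{Condition $(A_3)$}

For $f\in\mathcal H$, the scalar product of $(W_q^*)^{-1}f$ with $\varphi(\cdot,\lambda_j)v$ is $v^*\widetilde f(\lambda_j)/\sqrt2$. Parseval's identity for the eigenfunctions gives
\begin{equation}\label{pars}
\frac12\sum_j|\alpha_j^{1/2}\widetilde f(\lambda_j)|^2=\|(W_q^*)^{-1}f\|^2\ge\tfrac12\e^{-2\|q\|_1}\|f\|_2^2 .
\end{equation}
This is a frame bound, and it implies $(A_3)$. The necessity parts of Theorems~\ref{T1} and~\ref{T2} are proved.

\section{Inverse spectral problem}

\subsection{The accelerant of a model}

Let $A\in\Gamma+X_1$ and $B\in I+X_1$. Let $f_k$ be the $1$-periodic function with Fourier coefficients $B_nA_n^kB_n-\Gamma^k$, and put
\begin{equation}\label{HAB}
H_{A,B}(x):=\sum_{k\ge0}\frac{(2\i x)^k}{k!}f_k(x),\qquad x\in(-1,1).
\end{equation}

\begin{lemma}\label{Hlip}
If $(A,B)$ and $(A',B')$ have size at most $\tau$ in $X_1$, then
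$$
\|H_{A,B}-H_{A',B'}\|_p\le C(\tau,\Gamma)\big(\|A-A'\|_p+\|B-B'\|_p\big),\qquad1\le p\le\infty .
$$
In particular, $H_{A,B}\in L_p$ for a $p$-model.
\end{lemma}

\begin{proof}
Change the $k+2$ factors of $BA^kB$ one at a time and use \eqref{ideal}. This gives
$$
\|f_k-f_k'\|_p\le(k+2)(1+|\Gamma|+\tau)^{k+1}\big(\|A-A'\|_p+\|B-B'\|_p\big).
$$
Now sum over $k$. Since $H_{\Gamma,I}=0$, the same bound gives the absolute convergence of \eqref{HAB} in $L_p$ for a $p$-model.
\end{proof}

\begin{lemma}\label{synth}
Let $(A,B)$ be a $1$-model of $\fa$, and let $H=H_{A,B}$. The formula
$$
(S\xi)(t):=\frac1{\sqrt2}\sum_nB_n\e^{\i(\pi n+A_n)t}\xi_n
$$
defines a Fredholm operator $S:\ell_2(\mathbb Z,\mathbb C^r)\to\mathcal H$ of index zero. Moreover, $H(-x)=H(x)^*$ and
\begin{equation}\label{SS}
SS^*=\sI+\mathscr F_H,\qquad\|S^*f\|^2=\frac12\sum_j|\alpha_j^{1/2}\widetilde f(\lambda_j)|^2 .
\end{equation}
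\end{lemma}

\begin{proof}
Let $S_0$ be the unitary operator $\xi\mapsto\frac1{\sqrt2}\sum\e^{\i\pi nt}\xi_n$, and let $[u]$ denote multiplication by a sequence $u$. Then
\begin{equation}\label{Sexp}
S=\e^{\i\Gamma t}S_0+\sum_{k\ge0}\frac{(\i t)^k}{k!}S_0[BA^k-\Gamma^k],
\end{equation}
and the series converges in norm. Its terms are compact, since $B_nA_n^k\to\Gamma^k$. The operator $\e^{\i\Gamma t}S_0$ is unitary, so $S$ is Fredholm of index zero.

Next,
$$
SS^*=\sum_{k,l\ge0}\frac{(\i t)^k}{k!}\,S_0[BA^{k+l}B]S_0^*\,\frac{(-\i t)^l}{l!}.
$$
The operator $S_0[BA^kB]S_0^*$ is $\Gamma^k$ plus the integral operator with kernel $\frac12f_k(\frac{t-u}2)$. The terms with $\Gamma$ add up to $\sI$. By the binomial formula, the others add up to the operator with kernel $\frac12H(\frac{t-u}2)$.

The symmetry of $H$ holds because each $f_k$ has Hermitian Fourier coefficients. Finally, let $e$ be a unit eigenvector of $\pi nI+A_n$ with eigenvalue $\lambda$. The component of $(S^*f)_n$ along $e$ is $(B_ne)^*\widetilde f(\lambda)/\sqrt2$. Summing the squares gives the second identity in \eqref{SS}.
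\end{proof}

By \eqref{SS}, $H_{A,B}$ depends only on $\fa$ and not on the model. Also, $\fa$ has frame bound $\delta$ exactly when $\sI+\sH_1\ge\delta$.

\subsection{Proof of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Sufficiency in Theorems~\ref{T1} and~\ref{T2}]
By Lemma~\ref{model} we may assume that $\fa$ has a $p$-model $(A,B)$ and satisfies $(A_3)$. Then $\ker S^*=\{0\}$ by \eqref{SS}, so $S$ is invertible. Hence $H:=H_{A,B}$ is an accelerant, and $q:=\Theta(H)\in\Q_p$ by \eqref{reg}. By \eqref{fact} and \eqref{SS}, the invertible operator $W_qS$ satisfies $(W_qS)(W_qS)^*=\sI$, so it is unitary.

Let $(e_{n,k})_{k=1}^r$ be an orthonormal eigenbasis of $A_n$ with eigenvalues $a_{n,k}$. It follows that the functions
$$
y^{n,k}:=\varphi(\cdot,\pi n+a_{n,k})B_ne_{n,k}
$$
form an orthonormal basis of $\mathbb H$. For any two of them, $y$ and $z$, either $y=z$ or $y\perp z$. In both cases the Lagrange identity gives $z_1(1)^*y_1(1)=z_2(1)^*y_2(1)$. The families $(y_1^{n,k}(1))$ and $(y_2^{n,k}(1))$ thus have the same Gram matrix. So there is a unitary $U'$ with $y_1^{n,k}(1)=U'y_2^{n,k}(1)$ for all $n,k$.

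By Lemma~\ref{cauchy}(ii), the Riemann--Lebesgue lemma and $B_n\to I$, this relation implies $(\e^{2\i a_{n,k}}-U')e_{n,k}\to0$ as $|n|\to\infty$. Therefore $U'=\lim\e^{2\i A_n}=U$, and the $y^{n,k}$ form an orthonormal eigenbasis of $T_{q,U}$. The norming matrix at an eigenvalue $\lambda$ is the sum of $B_ne_{n,k}e_{n,k}^*B_n$ over all $n,k$ with $\pi n+a_{n,k}=\lambda$. This sum is $\mu(\{\lambda\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take the model of Lemma~\ref{model} with $Z=\{-N_0,\dots,N_0\}$, and let $H=H_{A,B}$. By \eqref{pars} and \eqref{SS}, $\sI+\mathscr F_H=(W_q^*W_q)^{-1}$. By \eqref{fact}, the same equality holds with $\Theta^{-1}(q)$ in place of $H$. Hence $q=\Theta(H)$.

For $N\ge N_0$, the $N$-th partial sum of \eqref{series} is obtained from \eqref{HAB} by replacing each $f_k$ by its $N$-th Fourier partial sum. The partial sum operators are uniformly bounded and strongly convergent in $L_p$ for $1<p<\infty$, and so are the Fej\'er operators in $L_1$. Since $\sum2^k\|f_k\|_p/k!<\infty$, both convergence claims follow by dominated convergence.

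For the last claim take $r=1$, $U=1$, $\lambda_n=\pi n$ and $\alpha_n=1+1/\log(|n|+2)$. A cosine series with convex coefficients $a_n\to0$ is the Fourier series of an $L_1$ function, and it converges in $L_1$ only if $a_n\log n\to0$ \cite[Chapter~V, \S1]{Z}. So $(A_1)$--$(A_3)$ hold with $p=1$, while \eqref{series} diverges in $L_1$.
\end{proof}

\section{Stability}

\subsection{Uniform estimates}

\begin{proof}[Proof of Theorems~\ref{T4}(i) and~\ref{T5}(i)]
A ball of $L_p$, $p>1$, is uniformly integrable. So in both cases the functions $u,v$ with $\widehat u=A-\Gamma$, $\widehat v=B-I$ range over a uniformly integrable family. In particular, the models have size at most some $\tau$ in $X_1$. Let $C_0=C(\tau,\Gamma)$ be the constant of Lemma~\ref{Hlip}. Choose $M$, common to the family, such that $u_1:=u\mathbf 1_{|u|>M}$ and $v_1:=v\mathbf 1_{|v|>M}$ have $L_1$-norms at most $1/(4C_0)$. By Lemma~\ref{Hlip}, the function $H^{(1)}:=H_{\Gamma+\widehat u_1,\,I+\widehat v_1}$ satisfies
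\begin{equation}\label{split}
\|H^{(1)}\|_1\le\tfrac12,\qquad\|H_{A,B}-H^{(1)}\|_\infty\le2C_0M .
\end{equation}
Lemma~\ref{kreinlip} now gives
\begin{equation}\label{qH}
\|q-q'\|_p\le C\|H_{A,B}-H_{A',B'}\|_p,
\end{equation}
and Lemma~\ref{Hlip} gives \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
The frame bound is \eqref{pars}, and the models are given by Lemma~\ref{model}. Hence \eqref{qH} holds. For any grouping and all large $N$, the difference of the $N$-th partial sums of \eqref{series} for $\fa$ and $\fa'$ is
$$
\sum_{k\ge0}\frac{(2\i x)^k}{k!}\sum_{|n|\le N}\e^{2\pi\i nx}\big(\mathcal M_k(n)-\mathcal M_k'(n)\big).
$$
Passing to the limit of the arithmetic means, we get $\|H-H'\|_p\le2d_p(\fa,\fa')$. This proves the upper estimate.

For the lower one, run Section~3.1 with a common $b$ for $q$ and $q'$, and let $Z$ be the union of the two exceptional sets. Use the corresponding grouping. By \eqref{Y}, the Lipschitz dependence of $g^s,g^c$ on $q$, and the identity
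$$
(I+u)^{-1}-(I+u')^{-1}=(I+u)^{-1}(u'-u)(I+u')^{-1},
$$
we have $\|Y(z)-Y'(z)\|_p\le C\|q-q'\|_p$ on $\partial\Pi$. So \eqref{contour} gives
$$
\|(\mathcal M_k-\mathcal M_k')\mathbf 1_{n\notin Z}\|_p\le C^{k+1}\|q-q'\|_p .
$$
For a run $\Lambda\subset Z$ with least element $n$,
$$
\mathcal M_k(n)-\mathcal M_k'(n)=-\frac1{2\pi\i}\oint_{\partial\Pi_\Lambda}(\lambda-\pi n)^k\big(m(\lambda)-m'(\lambda)\big)\d\lambda,
$$
where $m'$ is the Weyl--Titchmarsh function for $q'$. By \eqref{sc} and \eqref{rouche}, $|m-m'|\le C\|q-q'\|_p$ on this contour. The number and the lengths of the runs are controlled. Therefore $\|\mathcal M_k-\mathcal M_k'\|_p\le C^{k+1}\|q-q'\|_p$ for all $k$, with a larger $C$. Summing over $k$ completes the proof.
\end{proof}

For $p=2$ the following is the Lipschitz part of Hryniv's theorem on reconstruction from norming constants \cite{H}.

\begin{corollary}\label{scalar}
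Let $r=1$, $1<p\le\infty$ and $\rho,\eta>0$. Label the data so that $\lambda_n-\pi n\to\Gamma$. On the set of data with
$$
\|(\lambda_n-\pi n-\Gamma)\|_p+\|(\alpha_n-1)\|_p\le\rho,\qquad\lambda_{n+1}-\lambda_n\ge\eta,\qquad\alpha_n\ge\eta,
$$
we have $\|q-q'\|_p\le C\big(\|(\lambda_n-\lambda_n')\|_p+\|(\alpha_n-\alpha_n')\|_p\big)$.
\end{corollary}

\begin{proof}
By \eqref{HY}, only boundedly many $n$ have $|\alpha_n-1|>\frac12$ or $|\lambda_n-\pi n-\Gamma|>\frac12$. By Lemma~\ref{alg}, $A_n=\lambda_n-\pi n$, $B_n=\alpha_n^{1/2}$ is then a model of bounded size. Lemma~\ref{riesz}, applied to $\lambda_n-\Gamma$, gives a common frame bound. Thus \eqref{qH} holds. It remains to repeat the proof of Lemma~\ref{Hlip} with $\widehat f_k=\alpha A^k-\Gamma^k$.
\end{proof}

\subsection{Failure of uniform stability for $p=1$}

In this subsection $r=1$, $U=1$ and $\Gamma=0$.

\begin{lemma}\label{inverse}
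If $T_{q,1}$ has eigenvalues $\pi n$, $n\in\mathbb Z$, and norming constants $\alpha_n$, then $\|(\alpha_n^{-1}-1)\|_1\le\|q\|_1\e^{\|q\|_1}$.
\end{lemma}

\begin{proof}
The function $s(\lambda)/\sin\lambda$ is entire. By \eqref{sc} and the maximum principle it is bounded, and it tends to $1$ as $\lambda\to\i\infty$. Hence $s(\lambda)=\sin\lambda$, and $\alpha_n=(-1)^nc(\pi n)$ by Lemma~\ref{res}.

The Wronskian $\varphi_2\psi_1-\varphi_1\psi_2$ equals $1$. At $x=1$, $\lambda=\pi n$ we have $\varphi_1=\varphi_2$, so $\sqrt2\,\varphi_1(1,\pi n)c(\pi n)=1$. Thus $\alpha_n^{-1}=(-1)^n\sqrt2\,\varphi_1(1,\pi n)=1+\widehat g_1(n)$, and Lemma~\ref{cauchy}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(ii)]
Consider the Riesz products
$$
\omega_K(x):=\prod_{k=1}^K\big(1+\cos(2\pi3^kx)\big),\qquad\|\omega_K\|_1=1 .
$$
We have $\widehat\omega_K(n)=2^{-j}$ if $n$ is a sum of $j$ numbers $\pm3^k$ with distinct $k\in\{1,\dots,K\}$, and $\widehat\omega_K(n)=0$ if $n$ is not of this form. Put $\lambda_n=\pi n$ and $\alpha_n=1+\widehat\omega_K(n)\in[1,2]$. These data have frame bound $1$. By Theorem~\ref{T1} they belong to a potential $q_K$. The model $A=0$, $B=\alpha^{1/2}$ has size at most $\sum_{k\ge1}|\binom{1/2}k|=1$.

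Let $\chi_K$ be the trigonometric polynomial with coefficients $\alpha_n^{-1}-1$. By Lemma~\ref{inverse} it suffices to show that $\|\chi_K\|_1\to\infty$. Put
$$
u_K(x):=\frac1K\sum_{k=1}^K\cos(2\pi3^kx).
$$
For fixed $j\ge0$, the power $u_K^j$ is an average of products of $j$ cosines. The products with distinct frequencies have total weight $1-O(1/K)$, and the integral of each of them against $\chi_K$ is $-1/(2^j+1)$. For any other product the integral has modulus at most $1$, because $|\widehat\chi_K|\le1$. Hence
$$
\int_0^1u_K^j\chi_K\d x\to-\frac1{2^j+1},\qquad K\to\infty .
$$

Suppose that $\|\chi_K\|_1$ is bounded along a subsequence. The images of the measures $\chi_K\d x$ under $u_K$ then have a weak$^*$ limit point $\sigma$. It is a finite signed measure on $[-1,1]$, and
$$
\int t^j\d\sigma(t)=-\frac1{2^j+1}=\sum_{l\ge1}(-1)^l2^{-lj},\qquad j\ge1 .
$$
The finite measures $t\d\sigma(t)$ and $\sum_{l\ge1}(-1)^l2^{-l}\delta_{2^{-l}}$ have the same moments, so they coincide. Thus $\sigma(\{2^{-l}\})=(-1)^l$ for all $l\ge1$, which is impossible for a finite measure.

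Hence $\|q_K\|_1\to\infty$, and \eqref{lip} fails with $q'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(iii)]
Here $H$ is the $1$-periodic function with Fourier coefficients $\alpha_n-1$. Suppose first that it is continuous. The kernel of $\sH_a^k$ is dominated by the $k$-th periodic convolution power of $|H|$, evaluated at $x-t$. By \eqref{qL} and the Neumann series, $\|q\|_1\le\sum_{k\ge1}\tau^k$. The general case follows by taking Fej\'er means and using the continuity of $\Theta$.
\end{proof}

\section{General boundary conditions}

For $H\in\mathfrak H$, define $H^\sharp$ on $(0,1)$ by
\begin{equation}\label{dual}
H^\sharp(x)+H(x)+2\int_0^xH^\sharp(x-t)H(t)\d t=0,
\end{equation}
and put $H^\sharp(-x):=H^\sharp(x)^*$. This Volterra equation has a unique solution in $L_1$, which depends continuously on $H$. For $r=1$, \eqref{dual} is the relation between the accelerants of dual Krein systems; see \cite{D}.

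\begin{lemma}\label{duallem}
We have $H^\sharp\in\mathfrak H$ and $\Theta(H^\sharp)=-\Theta(H)$.
\end{lemma}

\begin{proof}
Let $\mathscr V$ be the operator in $L_2((0,a),\mathbb C^r)$ with kernel $H(x-t)\mathbf 1_{t<x}$, and put $\mathscr N:=\sI+2\mathscr V$. Then $\sI+\sH_a=\frac12(\mathscr N+\mathscr N^*)$. By \eqref{dual},
$$
\sI+\sH_a^\sharp=\tfrac12\big(\mathscr N^{-1}+(\mathscr N^{-1})^*\big)=\mathscr N^{-1}(\sI+\sH_a)(\mathscr N^{-1})^*>0 .
$$
Hence $H^\sharp\in\mathfrak H$ and $\sI-\sL_a^\sharp=(\sI+2\mathscr V^*)(\sI-\sL_a)(\sI+2\mathscr V)$.

By density and continuity we may assume that $H$ is continuous and $H(0)=0$. Then $H^\sharp$ and all the kernels are continuous. Evaluate the kernels at $(a,0)$. The terms beginning with $\mathscr V^*$ vanish there, so
$$
-L_a^\sharp(a,0)=-L_a(a,0)+2\Big(H(a)-\int_0^aL_a(a,t)H(t)\d t\Big)=L_a(a,0).
$$
Now apply \eqref{qL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
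We fold the interval as in \cite{P2}. For $x\in(0,1)$ put
$$
Y_1(x):=\begin{pmatrix}y_1(x)\\y_2(-x)\end{pmatrix},\quad
Y_2(x):=\begin{pmatrix}y_1(-x)\\y_2(x)\end{pmatrix},\quad
q(x):=\begin{pmatrix}0&w(x)\\w(-x)^*&0\end{pmatrix}.
$$
The unitary mapping $y\mapsto(Y_1,Y_2)^\top$ transforms $D_{w,U}$ into $T_{q,U}$. It preserves the norming matrices, since $Y_1(0)=y(0)$. The potentials that arise in this way are exactly the $q\in\Q_p$ with $JqJ=-q$.

By Theorems~\ref{T1} and~\ref{T3}, it remains to express this relation in terms of $H=\Theta^{-1}(q)$. Conjugating the Krein equation by $J$ gives $JqJ=\Theta(JHJ)$, and Lemma~\ref{duallem} gives $-q=\Theta(H^\sharp)$. Since $\Theta$ is injective, $JqJ=-q$ holds if and only if $H^\sharp=JHJ$. By \eqref{dual}, this is \eqref{quad}.
\end{proof}

\appendix

\section{The spaces $X_p$}

The termwise product of sequences corresponds to periodic convolution. Hence
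\begin{equation}\label{ideal}
\|uv\|_p\le\min\{\|u\|_1\|v\|_p,\ \|u\|_p\|v\|_1\},\qquad\|u\|_1\le\|u\|_p .
\end{equation}
The sequences $D+u$, with $D\in M_r$ and $u\in X_p$, therefore form a unital Banach algebra with the norm $|D|+\|u\|_p$. Also $\sup|u_n|\le\|u\|_p\le\sum|u_n|$. In particular, replacing $K$ entries by zero multiplies the norm by at most $1+K$.

For $p>1$ fix an integer $\nu\ge\max\{2,p'\}$, where $1/p+1/p'=1$. The Hausdorff--Young inequality, applied to each matrix entry, gives
\begin{equation}\label{HY}
\sum_n|u_n|^\nu\le C(p,r)\|u\|_p^\nu .
\end{equation}

\begin{lemma}\label{alg}
Let $u\in X_p$ and $\sup|u_n|\le\frac12$. Then $(I+u)^\zeta-I\in X_p$ for $\zeta=-1,\pm\frac12$. If $p>1$, the norms of these sequences have a bound depending only on $p$, $r$ and an upper bound for $\|u\|_p$.
\end{lemma}

\begin{proof}
By the binomial series, it is enough to show that $\|u^k\|_p\le C2^{-k}$.

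Let $p>1$. For $k<\nu$ use $\|u^k\|_p\le\|u\|_p^k$. For $k\ge\nu$ use $\|u^k\|_p\le\sum|u_n|^k\le2^{\nu-k}\sum|u_n|^\nu$ and \eqref{HY}.

Let $p=1$. Since trigonometric polynomials are dense in $L_1$, there is $v\in X_1$ with $\|v\|_1\le\frac12$ that differs from $u$ in a finite number $K$ of entries. Then $u^k-v^k$ has at most $K$ non-zero entries, each of norm at most $2^{1-k}$. Hence $\|u^k\|_1\le(1+2K)2^{-k}$.
\end{proof}

\section{Riesz bases of exponentials}

Let $PW:=\{\widetilde f:f\in L_2(-1,1)\}$, with the norm of $L_2(\mathbb R)$. The next lemma extends the uniform bound used in \cite{H} for $\ell_2$-perturbations of $(\pi n)$.

\begin{lemma}\label{riesz}
Let the real numbers $\lambda_n$ satisfy $\lambda_{n+1}-\lambda_n\ge\eta>0$ and $|\lambda_n-\pi n|\le\rho$. Suppose that $|\lambda_n-\pi n|\le\frac12$ outside a set $Z$ of $K\ge1$ indices. Then
$$
\|F\|^2\le C(\eta,\rho,K)\sum_n|F(\lambda_n)|^2,\qquad F\in PW .
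$$
\end{lemma}

\begin{proof}
For any real sequence $(\xi_n)$, the expansion \eqref{Sexp} with $\Gamma=0$, $B=1$, $A_n=\xi_n-\pi n$ gives $\|S-S_0\|\le\exp(\sup|A_n|)-1$. This has two consequences. First, $\sum|F(\lambda_n)|^2\le C(\rho)\|F\|^2$. Second, $\|F\|^2\le C\sum|F(\xi_n)|^2$ whenever $\sup|\xi_n-\pi n|\le\frac12$, since $\e^{1/2}-1<1$.

Suppose first that $F(\lambda_n)=0$ for $n\in Z$. The function
$$
G(z):=F(z)\prod_{n\in Z}\frac{z-\pi n}{z-\lambda_n}
$$
belongs to $PW$ and vanishes at $\pi n$ for $n\in Z$. For $k\notin Z$ we have $|G(\lambda_k)|\le(1+\rho/\eta)^K|F(\lambda_k)|$. Taking $\xi_n=\pi n$ on $Z$ and $\xi_n=\lambda_n$ elsewhere, we get $\|G\|^2\le C\sum|F(\lambda_k)|^2$. On the line $\Im z=1$ we have $|F|\le(1+\rho)^K|G|$. The $L_2$-norms of a function in $PW$ on this line and on $\mathbb R$ differ by at most the factor $\e$. Hence $\|F\|\le\e^2(1+\rho)^K\|G\|$, and the claim follows in this case.

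For general $F$ put
$$
F_0(z):=\sum_{n\in Z}F(\lambda_n)\left(\frac{\sin((z-\lambda_n)/K)}{(z-\lambda_n)/K}\right)^{K}\prod_{k\in Z\setminus\{n\}}\frac{z-\lambda_k}{\lambda_n-\lambda_k}.
$$
Each factor of the product has modulus at most $1+|z-\lambda_n|/\eta$. So $F_0\in PW$ and $\|F_0\|^2\le C\sum_{n\in Z}|F(\lambda_n)|^2$. The function $F-F_0$ vanishes at $\lambda_n$, $n\in Z$. Apply the first case to $F-F_0$, and the upper bound from the first paragraph to $F_0$.
\end{proof}

\end{document}
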